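# Quantum Yang–Mills theory on the noncommutative two-torus

Claude

*Autonomous unpublished manuscript*

## Introduction

Gauge fields keep their meaning when the coordinates of space cease to commute, and the noncommutative torus is the standard place to study them. In dimension two, its classical Yang–Mills theory was solved by Connes and Rieffel [1, 2]. The last chapter of Krajewski's thesis [3] writes down the functional integral, fixes the gauge and derives the Feynman rules. That work and its sequel [4] concern formal power series. To our knowledge, the functional integral itself has not been constructed for an irrational deformation parameter, in any dimension.

The problem has a precise form. The twisted Eguchi–Kawai model [5] is an integral over unitary matrices which is also lattice gauge theory on a discrete noncommutative torus [6]. It is the usual nonperturbative definition of the theory, provided its continuum limit exists. This is not the planar limit, since the lattice coupling tends to zero as the matrices grow.

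In two dimensions, such a limit has been observed numerically for the plane [7]. For the torus, Paniak and Szabo obtained a partition function by a formal localization argument and studied straight Wilson lines [8]. The classical solutions of the matrix model are analysed in [9]. The constructions of the ordinary Yang–Mills measure [10] cut the surface into regions, which cannot be done here.

We prove that the continuum limit exists on the two-torus, for every deformation parameter θ, every rank and every coupling. The result covers the joint law of open and closed Wilson lines, and the Wilson and heat kernel actions have the same limit. The limit is an explicit random connection, built from white noise and a Brownian loop subject to a constraint with delay θ. We also prove the formula of Paniak and Szabo.

Three classical ideas enter the proof: the diagonal gauge [11], the polar decomposition of Brownian motion [15], and the noncommutative sewing lemma [12]. The new observation is that the twist glues all the eigenvalue trajectories into a fixed number of loops, whose law survives the limit.

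Section 1 defines the objects and states the results. Section 2 constructs the holonomy of the random connection. Section 3 treats the heat kernel action and Section 4 the Wilson action. An appendix collects the classical facts used.

## 1. The model and its continuum limit

### 1.1 The algebra and the Wilson lines

Fix an integer $n\ge1$ and a coupling $g>0$, and put $\sigma=g/2\pi$ and $\mathbb T=\mathbb R/\mathbb Z$. Constants may depend on $n$ and $g$. We write $\mathrm{tr}$ for the normalized matrix trace.

The algebra $\mathcal A_\theta$ is generated by unitaries with $U_1U_2=e^{2\pi i\theta}U_2U_1$. Write $U=U_1$ and $U_2=e^{2\pi it}$, so that $Uf(t)U^{-1}=f(t+\theta)$. An element of $M_n(\mathcal A_\theta)$ is a series $a=\sum_m a_m(t)U^m$. The trace and the translations are
$$\tau(a)=\int_{\mathbb T}\mathrm{tr}\,a_0(t)\,dt,\qquad \alpha_x(a)=\sum_m e^{2\pi imx_1}a_m(t+x_2)U^m .$$
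Let $\mathcal N_\theta$ be the von Neumann completion, and $\partial_1,\partial_2$ the generators of $\alpha$.

A connection on the free module of rank $n$ is a pair of anti-Hermitian elements $A_1,A_2$. Its action is
$$S_{YM}=\frac n{2g^2}\,\tau(F^*F),\qquad F=\partial_1A_2-\partial_2A_1+[A_1,A_2].$$
For irrational θ, every projective module reduces to this case by Morita equivalence, after a change of θ, $g$ and $n$ [1].

The holonomy $W_\gamma$ along a path from $0$ to $x$ solves $dW=W\sum_i\alpha_{\gamma}(A_i)\,d\gamma_i$ with initial value $1$. It satisfies
$$W_{\gamma\gamma'}=W_\gamma\,\alpha_x(W_{\gamma'}),\qquad W_{\gamma^{-1}}=\alpha_{-x}(W_\gamma)^{-1}.\tag{1}$$
A gauge transformation replaces $W_\gamma$ by $uW_\gamma\alpha_x(u^*)$. For $q\in\mathbb Z^2$, conjugation by $U^q=U_2^{q_2}U_1^{q_1}$ is the translation by $\theta q^\perp$, where $q^\perp=(-q_2,q_1)$. This leads to the gauge invariant observables of [13].

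**Definition 1.1.** For a path from $0$ to a point of $\theta q^\perp+\mathbb Z^2$, the *Wilson line* is $\mathcal O(\gamma,q)=\tau(W_\gamma U^q)$.

An *arc* is a rectifiable curve from $0$ along which $x_2$ is nondecreasing and rises by less than $1$. A *path* will be a finite concatenation of arcs and reversed arcs; every polygon is a path. We write $\gamma_L\to\gamma$ when the corresponding arcs converge uniformly with bounded lengths.

### 1.2 The twisted Eguchi–Kawai model

Let $L\ge3$ and $kk'\equiv1 \pmod L$. Put
$$\theta_L=k'/L,\qquad N=nL,\qquad \omega=e^{2\pi ik/L},\qquad \varepsilon=g^2/L^3 .$$
We divide $N\times N$ matrices into $n\times n$ blocks indexed by $\mathbb Z/L$. Let $\pi_L(fU^m)$ have the block $f(j\theta_L)$ in position $(j,j+m)$ for each $j$, and no other nonzero block. For $\theta=\theta_L$ this is an irreducible representation. The matrices
$$\Gamma_1=\mathrm{diag}(e^{-2\pi ij/L}),\qquad \Gamma_2=\pi_L(U)^k$$
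satisfy $\Gamma_1\Gamma_2=\omega\Gamma_2\Gamma_1$ and implement the two translations by $1/L$.

**Definition 1.2.** The twisted Eguchi–Kawai model is the probability measure
$$Z_L^{-1}f(P)\,dX\,dY,\qquad X,Y\in U(N),\quad P=\bar\omega\,XYX^{-1}Y^{-1}\in SU(N).$$
The *Wilson weight* is $f(P)=\exp(\varepsilon^{-1}\mathrm{Re\,Tr}\,P)$. The *heat kernel weight* is the kernel of $\exp(\frac\varepsilon2\nabla^2)$ on $SU(N)$, for the metric $\mathrm{Tr}\,H^2$.

A path in the lattice $L^{-1}\mathbb Z^2$ is a word $w$ in the two elementary steps. Its holonomy is $W^L_\gamma=w(X,Y)\,w(\Gamma_1,\Gamma_2)^{-1}$. Thus $P$ is the holonomy of a plaquette, and substituting $P\approx e^{F/L^2}$ in either weight gives back $S_{YM}$. If the path ends in $\theta_Lq^\perp+\mathbb Z^2$, put
$$\mathcal O^L(\gamma,q)=\mathrm{tr}\big(W^L_\gamma\,\pi_L(U^q)\big).$$
This is $\mathrm{tr}\,w(X,Y)$ times a fixed phase, so it is invariant under simultaneous conjugation of $X$ and $Y$.

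### 1.3 The random connection

Let $\mathbb W=(2\pi\sigma^2)^{-n/2}\int_{\mathbb R^n}\mathbb P_{x\to x}\,dx$ be the Brownian loop measure on $C(\mathbb T,\mathbb R^n)$. Here $\mathbb P_{x\to x}$ is the law of a bridge of duration $1$, with variance $\sigma^2$ per unit time. Let $\Omega_\theta$ be the set of loops such that
$$B_1(t)<\dots<B_n(t)<B_1(t+\theta)+1\ \text{ for all }t,\qquad 0\le\sum_a\int_{\mathbb T}B_a<1,\tag{2}$$
and put $Z(\theta)=\mathbb W(\Omega_\theta)$.

**Lemma 1.3.** *We have $0<Z(\theta)<\infty$, and $\theta\mapsto 1_{\Omega_\theta}$ is continuous in $L^1(\mathbb W)$.*

*Proof.* Under $\mathbb W$ the mean of $B$ has a multiple of Lebesgue measure as its distribution. The centred loop is an independent Gaussian with full support. Integrating (2) confines the mean to a bounded set independent of θ. The set $\Omega_\theta$ is convex with nonempty interior, so it has positive measure and a null boundary (A4). For a loop off this boundary, the indicator is locally constant in θ. Dominated convergence concludes the proof. □

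Let $\mu=(m,a,b)$ range over $\mathbb Z\times\{1,\dots,n\}^2$, omitting the triples $(0,a,a)$. With $e_{ab}$ the matrix units, put
$$\bar\mu=(-m,b,a),\qquad e_\mu=e_{ab}U^m,\qquad d_\mu(t)=m+B_b(t+m\theta)-B_a(t).$$
Let $\delta>0$ be the smallest gap in the chain of inequalities (2), over all $t$. Since $\pm d_\mu$ is a sum of $|nm+b-a|$ such gaps,
$$|d_\mu|\ge\delta\max(1,|m|).\tag{3}$$

**Definition 1.4.** Choose independently:

- a loop $B$ with law $\mathbb W|_{\Omega_\theta}/Z(\theta)$;
- a uniform point $\zeta\in[0,1)^n$;
- standard complex white noises $\xi_\mu$ on $\mathbb T$, for $nm+b-a>0$.

Define the remaining noises by $\xi_{\bar\mu}(t+m\theta)=\overline{\xi_\mu(t)}$. Regarding $B$ and ζ as diagonal matrices, the *Yang–Mills field* is
$$A_1=-2\pi iB,\qquad A_2=2\pi i\zeta+\sum_\mu\frac{\sigma}{d_\mu}\,\xi_\mu e_\mu .\tag{4}$$

Formally its curvature is $2\pi i(B'+\sigma\sum\xi_\mu e_\mu)$, a white noise restricted by (2). The $d_\mu$ are the eigenvalues of the Faddeev–Popov operator, up to a factor $2\pi i$, and (2) prevents them from vanishing.

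### 1.4 Statement of the results

The field $A_2$ is only a distribution. Section 2 nevertheless defines its holonomies $W_\gamma$ as random unitaries of $\mathcal N_\theta$.

**Theorem 1.5.** *Let $\theta\in\mathbb R$, and let $L\to\infty$ along any sequence with $\theta_L\to\theta$. Consider finitely many lattice paths $\gamma^i_L\to\gamma^i$, with $\gamma_L^i$ ending in $\theta_L(q^i)^\perp+\mathbb Z^2$. For both weights, the variables $\mathcal O^L(\gamma^i_L,q^i)$ converge jointly in law to the Wilson lines $\mathcal O(\gamma^i,q^i)$ of the field (4).*

These variables are bounded by $1$, so all their correlation functions converge.

**Theorem 1.6.** *For every θ,*
$$Z(\theta)=\sum_{r\ge1}\frac{(-1)^{n-r}}{r!}\sum\ \prod_{i=1}^r\sqrt{\frac{2\pi}{g^2d_i^3}}\ \exp\Big(-\frac{2\pi^2q_i^2}{g^2d_i}\Big).\tag{5}$$
*The inner sum is over $(p_i,q_i)\in\mathbb Z^2$ with $d_i=p_i-q_i\theta>0$ and $\sum(p_i,q_i)=(n,0)$, and the series converges absolutely. For the heat kernel weight,*
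$$L\,Z_L\longrightarrow g\sqrt{n/2\pi}\;e^{n^3g^2/24}\,Z(\theta).$$

The exponents in (5) add up to the critical values of the classical action [2]. Up to normalization, (5) is the expansion proposed in [8].

**Example.** Let $n=1$. For the horizontal segment ending at $(x,0)$, with $x\in-q\theta+\mathbb Z$, the Wilson line is $\int_0^1e^{2\pi i(qt-xB(t))}dt$. The limit is therefore random. Moreover $\sigma\sqrt{2\pi}\,Z(\theta)$ is the probability that a periodic Brownian bridge never drops by $1$ between times $t$ and $t+\theta$. At $\theta=\frac12$, formula (5) gives for this probability
$$1-\frac{8}{\sigma\sqrt{2\pi}}\sum_{q=1,3,5,\dots}e^{-2q^2/\sigma^2},$$
which agrees with Ajne's formula [14]. ■

## 2. Holonomy of the random connection

### 2.1 Iterated integrals

We condition on $B$ and ζ throughout this section. Consider measurable functions $c_\mu(u,t)$ on $[0,1]\times\mathbb T$ with
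$$c_{\bar\mu}(u,t+m\theta)=-\overline{c_\mu(u,t)},\qquad \|c\|^2:=\sum_\mu\sup|c_\mu|^2<\infty .$$
Write formally $\dot M_u=\sum_\mu c_\mu(u,t)\,\xi_\mu(t+u)\,e_\mu$. For an interval $I\subset[0,1]$ put
$$M_I=\int_I\dot M_u\,du,\qquad R_I=\frac12\iint_{I^2}\mathrm{sgn}(u'-u):\!\dot M_u\dot M_{u'}\!:du\,du'.$$
The colons denote Wick ordering, so the coefficients of $M_I$ and $R_I$ are single and double Wiener integrals, defined for each $t$.

We use the norms $\|a\|_p=(\mathbb E\,\tau|a|^p)^{1/p}$. When $\theta=\theta_L$ we may also apply $\pi_L$ and replace τ by $\mathrm{tr}$. The next two statements hold in both settings, with the same constants.

**Lemma 2.1.** *The elements $M_I$ and $R_I$ are anti-Hermitian. For every finite $p$,*
$$\|M_I\|_p\le C_p\|c\|\,|I|^{1/2},\qquad \|R_I\|_p\le C_p\|c\|^2|I|.$$
*If two families $c,c'$ are used for the two factors of $R_I$, its bound is $C_p\|c\|\|c'\||I|$. For consecutive intervals $I,J$,*
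$$M_{I\cup J}=M_I+M_J,\qquad R_{I\cup J}=R_I+R_J+\tfrac12[M_I,M_J].\tag{6}$$

*Proof.* Suppose first that finitely many $c_\mu$ are nonzero. Anti-Hermiticity follows from the symmetries of $c$ and ξ. The covariance is
$$\mathbb E\,\xi_\mu(t)\xi_{\mu'}(t')=\delta_{\mu',\bar\mu}\,\delta(t'-t-m\theta).$$
For even $p$, expand the $p$-th power of the norm by Wick's formula. Each contracted pair identifies two indices and determines one time from the other modulo $1$. Since $|I|\le1$, its two time integrals contribute at most $|I|$. Its sum over μ contributes at most $\|c\|^2$, or $\|c\|\|c'\|$ for a mixed pair. The number of pairings depends only on $p$. This proves the bounds, and hence the convergence of the series in every $L^p$.

Relation (6) holds by definition with a Wick ordered commutator. The ordering can be removed, because a contraction in $\dot M_u\dot M_{u'}$ forces $u=u'$ modulo $1$. □

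### 2.2 Sewing in the unitary group

Put $G_I=\exp(M_I+R_I)$. For a partition $\mathcal P$ of an interval, let $G_{\mathcal P}$ be the product of the $G_J$, $J\in\mathcal P$, from left to right.

**Proposition 2.2.** *As the mesh of a partition of $I$ tends to zero, $G_{\mathcal P}$ converges in $L^2$ to a unitary $\widetilde W_I$. We have $\widetilde W_{I\cup J}=\widetilde W_I\widetilde W_J$ and*
$$\|\widetilde W_I-G_{\mathcal P}\|_2\le C\,\mathrm{mesh}(\mathcal P)^{1/2},\tag{7}$$
*where $C$ depends only on a bound for $\|c\|$.*

*Proof.* For anti-Hermitian $a$, functional calculus gives $\|e^a-1-a-a^2/2\|_4\le\|a\|_{12}^3/6$. By Lemma 2.1 and Hölder's inequality,
$$G_I=1+M_I+R_I+\tfrac12M_I^2+O(|I|^{3/2})\quad\text{in }L^4 .\tag{8}$$
Multiplying two such expansions and using (6), we obtain
$$\|G_IG_J-G_{I\cup J}\|_2\le C|I\cup J|^{3/2}.$$
A partition of $I$ into $r\ge2$ intervals has two neighbours of total length at most $2|I|/(r-1)$. All factors are unitary, so merging these two changes the product by at most $C(|I|/(r-1))^{3/2}$. Repeating the operation gives $\|G_{\mathcal P}-G_I\|_2\le C|I|^{3/2}$.

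Apply this in each interval of a partition $\mathcal P$. Any refinement then changes $G_{\mathcal P}$ by at most $C\,\mathrm{mesh}(\mathcal P)^{1/2}$. The unitary group is complete for the $L^2$ distance, and all assertions follow. □

### 2.3 Definition of the holonomy

Let γ be an arc. The diagonal part of (4) has the explicit holonomy
$$D_\gamma(t)=\exp\Big(2\pi i\int_\gamma\big(\zeta\,dx_2-B(t+x_2)\,dx_1\big)\Big).$$
Stop the arc when it first reaches height $u$. Let $x(u)$ be its abscissa there, and $D_u$ the corresponding diagonal holonomy, with entries $D_u^a$.

For a smooth connection, the substitution $W=\widetilde WD$ turns the holonomy equation into $d\widetilde W=\widetilde W\dot M_u\,du$, with
$$c_\mu(u,t)=e^{2\pi imx(u)}\,D_u^a(t)\,\overline{D_u^b(t+m\theta)}\;\frac{\sigma}{d_\mu(t+u)} .\tag{9}$$
We set $c_\mu=0$ above the height of the arc. These coefficients have the required symmetry, and $\|c\|<\infty$ by (3).

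**Definition 2.3.** The holonomy of (4) along an arc is $W_\gamma=\widetilde W_{[0,1]}D_\gamma$. It is extended to paths by (1).

Proposition 3.3 will show that it does not depend on the division of a path into arcs.

## 3. Gauge fixing in the matrix model

In this section we use the heat kernel weight.

### 3.1 The diagonal gauge

Let $\mathcal C=\{y\in\mathbb R^N:y_1<\dots<y_N<y_1+2\pi\}$, and let $\mathcal C_0$ be its slice $\sum y_i=0$. We extend the indices by $y_{i+N}=y_i+2\pi$ and identify $i=a+nj$ with row $a$ of block $j$. Put
$$\Delta(y)=\prod_{i<i'}2\sin\frac{y_{i'}-y_i}2,\qquad \rho^2=\frac{N(N^2-1)}{12}.$$

Take $B,\zeta,\xi$ as in Definition 1.4, with $\theta=\theta_L$. Define $A^L$ by (4), replacing $\sigma/d_\mu$ by
$$\frac{\sigma\pi}{L\sin(\pi d_\mu/L)}\tag{10}$$
for $|m|<L/2$, by $2^{-1/2}$ times (10) for $|m|=L/2$, and by $0$ for $|m|>L/2$. Let $V$ solve the Stratonovich equation
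$$dV=V\circ\pi_L(\alpha_{(0,s)}A_2^L)\,ds,\qquad V(0)=1,\quad 0\le s\le1/L.\tag{11}$$
This is an ordinary stochastic differential equation, because the intervals $j\theta_L+[0,1/L)$ on which the noises are read are disjoint.

**Proposition 3.1.** *Up to simultaneous conjugation, the pair*
$$X=\pi_L(e^{-2\pi iB/L})\,\Gamma_1,\qquad Y=V(1/L)\,\Gamma_2$$
*has exactly the law of the twisted Eguchi–Kawai model. Moreover*
$$Z_L=e^{\varepsilon\rho^2/2}\,\frac gL\sqrt{\frac n{2\pi}}\;Z(\theta_L).\tag{12}$$

*Proof.* *Diagonalization.* Conjugate $X$ to $e^{-iy}$, with $y\in\mathcal C$ and $0\le\sum y_i<2\pi$, and write $Y=V\Gamma_2$. Then $\omega\Gamma_2e^{-iy}\Gamma_2^{-1}=e^{-iy'}$, where
$$y'_i=y_{i+nk}-2\pi k/L .\tag{13}$$
The map $y\mapsto y'$ preserves $\mathcal C$, the sum of the coordinates, and Δ. By Weyl's formula, the density of $(y,V)$ is proportional to
$$\Delta(y)^2\,f(e^{-iy}Ve^{iy'}V^{-1}).\tag{14}$$
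The mean of $y$ is uniform and independent of the rest, so we first take $y\in\mathcal C_0$.

Run Brownian motion on $SU(N)$ from $e^{-iy}$ for a time $1/L$, at variance $g^2/L^2$ per unit time. Write its endpoint as $Ve^{-iz}V^{-1}$, with $V$ taken modulo diagonal unitaries. The density of $(z,V)$ is proportional to $\Delta(z)^2f(e^{-iy}Ve^{iz}V^{-1})$, which is (14) at $z=y'$.

By (A1), the same law has a second description. Take a Brownian trajectory $y(s)$ from $y$ to $z$ staying in $\mathcal C_0$, weighted by $e^{\varepsilon\rho^2/2}\Delta(z)/\Delta(y)$. Then take the solution $V^0$ of the eigenvector equation along it.

Both descriptions are weakly continuous in $z$. For the second, the bridge depends continuously on $z$, the event of staying in $\mathcal C_0$ has a null boundary (A4), and $V^0$ depends continuously in $L^2$ on the trajectory. We may therefore put $z=y'$, where the ratio of the Δ's is $1$. In particular
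$$Z_L=e^{\varepsilon\rho^2/2}\int_{\mathcal C_0}Q(y,y')\,dy,$$
where $Q$ is the heat kernel killed outside $\mathcal C_0$. Since (14) is invariant under right multiplication of $V$ by diagonal unitaries, we have $V=V^0\Phi$, with Φ an independent uniform diagonal unitary.

*Gluing.* Restore the mean of $y$, and add to $y(s)$ an independent Brownian bridge in the direction $(1,\dots,1)$. The bridge changes neither the endpoints nor the differences of coordinates. We obtain Wiener measure on trajectories in $\mathcal C$ that end at $y(0)'$. Its mass is $(2\pi/\sqrt N)(2\pi\varepsilon)^{-1/2}\int_{\mathcal C_0}Q(y,y')\,dy$. Now set
$$B_a(s+j\theta_L)=\frac L{2\pi}\,y_{a+nj}(s)-j,\qquad 0\le s\le1/L .$$
We have $k\theta_L\equiv1/L$ modulo $1$. By (13), piece $j$ therefore ends where piece $j+k$ begins, both in time and in value. The pieces form a loop distributed according to $\mathbb W$, and staying in $\mathcal C$ becomes the chain of inequalities (2).

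The relabelling $y_i\mapsto y_{i+1}$ preserves this measure and the conditional law of the conjugacy class of $(X,Y)$. It increases $\sum y_i(0)$ by $2\pi$ and $\sum_a\int B_a$ by $1$. We may thus exchange our normalization for the last condition in (2). This gives the law of $B$, the formula for $X$, and (12).

*The second link.* The variances in (A1) are the squares of (10). When $|m|=L/2$, two independent terms share one matrix entry, which accounts for the factor $2^{-1/2}$. Hence $V^0$ has the law of the solution of (11) with $\zeta=0$.

Define ζ by $e^{2\pi i\zeta_a}=\prod_j\Phi_{a+nj}$; it is uniform. Since $j\mapsto j+k$ is a single cycle, there is a diagonal unitary Ψ, depending only on Φ, such that $\Psi\Phi\Gamma_2\Psi^{-1}=e^{2\pi i\zeta/L}\Gamma_2$. Conjugation by Ψ fixes $X$. It preserves the law of $V^0$, since it only changes the phases of the noises. So we may take $Y=V^0e^{2\pi i\zeta/L}\Gamma_2$.

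Finally, $V^0(s)e^{2\pi i\zeta s}$ solves (11), after one more change of the phases of the noises. □

### 3.2 The continuum limit

To compare matrices of different sizes, associate with $T\in M_N$ the step functions
$$T_m(t)=T_{j,j+m}\quad\text{for }t\in j\theta_L+[0,1/L),\ \ -L/2<m\le L/2,$$
and put $T_m=0$ for other $m$. For $a\in L^2(\mathcal N_\theta)$, write $T^L\Rightarrow a$ if $\sum_m\int\mathrm{tr}\,|T^L_m-a_m|^2\to0$. The next lemma is deterministic. By passing to subsequences it also holds for convergence in probability.

**Lemma 3.2.** *The convergence $\Rightarrow$ is compatible with traces, adjoints, lattice translations $x_L\to x$, products of unitaries, and exponentials of anti-Hermitian elements.*

*Proof.* Let $b$ be a finite sum with continuous coefficients. Then $\pi_L(b)\Rightarrow b$ and $\|\pi_L(b)\|\le\sum_m\sup\|b_m\|$. On such sums, $\pi_L$ respects traces, adjoints, translations and products, up to errors tending to zero in operator norm. The case of exponentials follows from the power series.

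Passage to step functions is an isometry for $\|\cdot\|_2$. Hence $T^L\Rightarrow a$ implies $\|T^L-\pi_L(b)\|_2\to\|a-b\|_2$, which can be made arbitrarily small. This settles the linear operations. For products use
$$\|TT'-\pi_L(b)\pi_L(b')\|_2\le\|T-\pi_L(b)\|_2+\|\pi_L(b)\|\,\|T'-\pi_L(b')\|_2,$$
and its analogue in $\mathcal N_\theta$, choosing $b$ first and then $b'$. For exponentials, take anti-Hermitian parts and use $\|e^a-e^b\|_2\le\|a-b\|_2$. □

**Proposition 3.3.** *Fix ζ and a loop $B$ in the interior of $\Omega_\theta$. Use the same independent noises for every $L$, and build $(X,Y)$ as in Proposition 3.1. If $\gamma_L\to\gamma$, then $W^L_{\gamma_L}\Rightarrow W_\gamma$ in probability.*

*Proof.* By (1) and Lemma 3.2, it suffices to consider an arc. For large $L$ we have $B\in\Omega_{\theta_L}$, and (3) holds with a fixed δ. Also $|d_\mu|\le3L/4$ for $|m|\le L/2$. Thus (10) is bounded by $C/(1+|m|)$, uniformly in $L$.

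Form $c^L$ by (9), using $\gamma_L$, $\theta_L$ and the lattice coefficients. Let $M^L,R^L,\widetilde W^L$ be the resulting matrices. We claim that
$$W^L_{\gamma_L}=\widetilde W^L_{[0,1]}\,\pi_L(D_{\gamma_L}).$$
Indeed, horizontal steps contribute only to the diagonal factor. Each vertical step is a translate of (11). After removal of the diagonal factor it solves $d\widetilde W=\widetilde W\circ dM^L$, where $M^L$ is a martingale during that step.

On a subinterval of a step, the stochastic Taylor formula gives the same expansion as (8), in $L^2$. A telescoping sum of unitaries then identifies the solution with the limit in Proposition 2.2. This proves the claim.

Let $t_L\to t$. Then $c^L_\mu(u,t_L)\to c_\mu(u,t)$ for all but countably many $u$. This holds because the stopped arcs converge uniformly with bounded lengths, so that the Stieltjes integrals defining $D_u$ converge.

Translations are continuous in $L^2$, so the kernels of the Wiener integrals converge term by term. By Lemma 2.1, the terms with large indices have a uniformly small sum. Hence $M_I^L\Rightarrow M_I$ and $R_I^L\Rightarrow R_I$ in probability.

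Lemma 3.2 now gives $G^L_{\mathcal P}\Rightarrow G_{\mathcal P}$ for each partition. Since (7) is uniform in $L$, we obtain $\widetilde W^L_{[0,1]}\Rightarrow\widetilde W_{[0,1]}$. Finally, $D_{\gamma_L}\to D_\gamma$ uniformly. □

*Proof of Theorem 1.5 for the heat kernel weight.* By Lemma 1.3, the law of $B$ at $\theta_L$ converges in total variation to its law at θ. The latter is carried by the interior of $\Omega_\theta$. Apply Propositions 3.1 and 3.3, multiply by $\pi_L(U^q)$ and take traces. □

### 3.3 The partition function

*Proof of Theorem 1.6.* The limit of $LZ_L$ follows from (12) and Lemma 1.3. We prove (5) first at $\theta_L$.

Use the coordinates $x=Ly/2\pi$, and let ψ be the Gaussian density of variance $\sigma^2/L$. By the reflection formula (A1) and (13), the killed kernel from $x$ to $x'$ is
$$(-1)^{(N-1)nk}\sum_{\varsigma\in S_N}\mathrm{sgn}(\varsigma)\sum_{\nu\in\mathbb Z^N,\ \sum\nu_i=nk}\ \prod_i\psi(x_{\varsigma(i)}+L\nu_i-k-x_i).$$
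This expression is symmetric and $L$-periodic in each coordinate. Hence $Z(\theta_L)$ is its integral over $[0,L]^N$, divided by $N!$.

A cycle of length $l$ and total winding ν contributes $L\,\psi^{*l}(L\nu-kl)$. Counting permutations by their $r$ cycles gives the factor $(-1)^{N-r}/r!$ and a factor $1/l$ for each cycle. With $d=l/L$ and $q=L\nu-kl$, the weight of a cycle is therefore
$$(2\pi\sigma^2d^3)^{-1/2}e^{-q^2/2\sigma^2d}.$$
The condition $q\equiv-kl \pmod L$ is equivalent to $d\in\mathbb Z-q\theta_L$. The global constraints are $\sum d_i=n$ and $\sum q_i=0$. Since $k$ is prime to $L$, we have $N+(N-1)nk\equiv n \pmod 2$. This is (5).

Extend each weight by zero for $p-q\theta\le0$. It is then continuous in θ, and it is at most $Ce^{-cq^2}$ for $d\le n$. For θ in a bounded interval, only $O(1+|q|)$ values of $p$ occur for each $q$. The terms with $r$ cycles are thus dominated, uniformly in θ, by a series of sum $C^r/r!$. Both sides of (5) are continuous, and the values $\theta_L$ are dense. □

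## 4. The Wilson action

### 4.1 The law of the plaquette

The two weights differ by a function of $P$, so we need a bound on the distribution of a commutator.

Let $\mathbb G$ be the probability measure proportional to $e^{-\mathrm{Tr}H^2/2\varepsilon}dH$ on traceless Hermitian matrices. Let $h$ be the ordered spectrum of $H$. Then $\chi^2=|h|^2/\varepsilon$ is a chi-squared variable with $N^2-1$ degrees of freedom. In this section, norms refer to $\mathbb G$. Put
$$\varpi(h)=\prod_{i<i'}(h_{i'}-h_i),\qquad J=\Delta/\varpi .$$
For a function $v$ of $h$, let $[v]$ be the density on $SU(N)$ of the image of $Jv\,\mathbb G$ under $H\mapsto e^{-iH}$. Haar measure is proportional to $J^2dH$ on the region $h\in\mathcal C_0$. So, if $v$ is supported in $\mathcal C_0$,
$$[v](e^{-ih})=\mathrm{const}\cdot v(h)\,e^{-|h|^2/2\varepsilon}/J(h).\tag{15}$$

**Lemma 4.1.** *Let $\omega'$ be any $N$-th root of unity, and $P'=\bar\omega'XYX^{-1}Y^{-1}$. There is a function $r\ge0$ on $\mathcal C_0$ such that*
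$$\int[v](P')\,dX\,dY=\int v\,r\,d\mathbb G$$
*for all $v\ge0$ supported in $\mathcal C_0$. For large $L$ we have $\|r\|_6\le e^{CN\log N}$, and $\|r\|_6\le C/L$ if $\omega'=\omega$.*

*Proof.* Multiplication by $\omega'$ acts on conjugacy classes by a map $y\mapsto y'$ of $\mathcal C_0$ which preserves Δ. Let $\varphi_h$ be the density of the diagonal of a uniformly random conjugate of $h$. Put
$$K_h(y,z)=\sum_{w}\mathrm{sgn}(w)\,\varphi_h(y-wz),\qquad r(h)=\int_{\mathcal C_0}K_h(y,y')\,dy,$$
where $w$ runs over the affine Weyl group. For smooth $v$ of compact support in $\mathcal C_0$, the identity follows from Weyl's formula and (A2). The commutator map is analytic and onto $SU(N)$, so $P'$ almost surely has simple spectrum. The identity therefore extends to all $v$.

We claim that
$$0\le K_h(y,z)\le\varphi_h(y-z)\qquad(h,y,z\in\mathcal C_0).\tag{16}$$
In (A3), scale all weights by $2\pi/(\ell+N)$. Let the level $\ell$ tend to infinity, with λ tending to $h$ and μ to $z$. Divide by $\dim V_\lambda$ and sum over ν against a nonnegative test function. This gives (16) as an inequality of measures in $y$, and hence pointwise by continuity.

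By irreducibility of the adjoint representation, $\varphi_h$ has covariance $|h|^2/(N^2-1)$ times the identity. By (A4), $\sup\varphi_h\le e^{CN\log N}\chi^{-(N-1)}$. Also $\mathrm{vol}\,\mathcal C_0\le C^N$, and $\mathbb E\,\chi^{-6(N-1)}\le1$ for large $N$. The first bound follows.

Now let $\omega'=\omega$. By (13), $y-y'=(1-S)(y-y^0)$, where $y^0$ is the equally spaced point and $S$ is the cyclic shift of the indices by $nk$. This shift has $n$ cycles of length $L$. In the traceless hyperplane, the kernel $E$ of $1-S$ has dimension $n-1$, and $1-S$ has determinant $L^n$ on $E^\perp$.

For $y\in\mathcal C_0$, the means of $y$ over the cycles sum to zero and differ by at most $2\pi/L$. The projection of $\mathcal C_0$ on $E$ therefore has diameter $O(L^{-1/2})$. By (16), and by (A4) applied to the marginal of $\varphi_h$ on $E$,
$$r(h)\le CL^{-(n-1)/2}L^{-n}\int_{E^\perp}\varphi_h\le CL^{-(n-1)/2-n}\Big(\frac N{|h|}\Big)^{n-1}\le\frac{C}{L}\Big(\frac N\chi\Big)^{n-1}.$$
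Each fixed moment of $N/\chi$ is bounded for large $N$. □

### 4.2 Comparison of the two weights

The following proposition completes the proof of Theorem 1.5.

**Proposition 4.2.** *The total variation distance between the Wilson and heat kernel models tends to zero.*

*Proof.* *The heat kernel weight.* By (A2), it is proportional to $[1]$. Folding the spectrum into $\mathcal C_0$ gives $[1]=[u]$, where $u$ is supported in $\mathcal C_0$ and
$$u(h)=\sum_{\nu\in\mathbb Z^N,\ \sum\nu_i=0}\frac{\varpi(h+2\pi\nu)\,e^{-|h+2\pi\nu|^2/2\varepsilon}}{\varpi(h)\,e^{-|h|^2/2\varepsilon}} .$$
Compare the heat kernel killed outside $\mathcal C_0$ with the one killed outside the chamber $h_1<\dots<h_N$. By reflection, $u$ is their ratio in the limit where the starting point tends to $0$.

Thus $u$ is the probability, given its final spectrum, that a traceless Hermitian Brownian motion of duration ε keeps its spectrum in $\mathcal C_0$. Hence $0\le u\le1$. Since $N\varepsilon\to0$, also $u\to1$ in probability. By (12) and Lemma 1.3,
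$$\int[u](P)\,dX\,dY\ge c/L.\tag{17}$$

*The Wilson weight.* Write the eigenvalues of $P$ as $e^{-i\vartheta_i}$ with $|\vartheta_i|<\pi$, which is possible almost surely. Then $\sum\vartheta_i=2\pi s$ for an integer $|s|\le N/2$. Put $a=2\pi s/N$ and $h_i=\vartheta_i-a$. The matrix $e^{ia}P$ is the plaquette for another twist, and we let $r_s$ be the function given by Lemma 4.1 for that twist.

Let $\kappa(x)=\cos x-1+x^2/2$. By (15), up to a factor independent of $s$, the Wilson weight in sector $s$ is $[v_s](e^{ia}P)$, where
$$v_s=J(h)\,\exp\frac1\varepsilon\Big(\sum_i\kappa(h_i+a)-\frac{Na^2}2\Big)\,1_{\{\max|h_i+a|<\pi\}} .$$

Under $\mathbb G$ we have $\|H\|=O(1/L)$ in probability. Recall that $N^3\varepsilon=n^3g^2$. By (A5), in probability,
$$\frac1\varepsilon\sum\kappa(h_i)\sim\frac1{24\varepsilon}\sum h_i^4\to\frac{n^3g^2}{12},\qquad \log J\sim-\frac N{24}|h|^2\to-\frac{n^3g^2}{24}.$$
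So $v_0\to c_0=e^{n^3g^2/24}$ in probability. We next show that
$$\|v_0\|_{5/4}\le C,\qquad\|v_s\|_{5/4}\le Ce^{-cN^2}\quad(s\neq0).\tag{18}$$

We use $0\le J\le1$ on $\mathcal C_0$, and $\kappa(x)\le\min(x^4/24,\,0.3x^2)$ for $|x|\le\pi$. If $|a|>1/20$, then $v_s\le\exp(0.3\chi^2-0.2Na^2/\varepsilon)$, whose norm is at most $e^{CN^2-cN^4}$.

If $|a|\le1/20$, distinguishing $|h_i|\le1$ from $|h_i|>1$ gives $\kappa(h_i+a)\le\frac13\min(h_i^4,h_i^2)+\frac13a^4$. Hence
$$v_s\le e^{-Na^2/3\varepsilon}\,\Xi,\qquad \Xi=\exp\Big(\frac1{3\varepsilon}\sum_i\min(h_i^4,h_i^2)\Big).$$
Here $Na^2/\varepsilon=4\pi^2s^2L^2/(ng^2)$, so it remains to bound $\|\Xi\|_{5/4}$.

- On $\{\chi^2\le30N^2\}$ we have $\Xi\le\exp(10N^2\|H\|^2)$, whose moments are bounded by (A5).
- On the complement, $\Xi^{5/4}\le e^{(11\chi^2-30N^2)/24}$. The expectation of the right side is $12^{(N^2-1)/2}e^{-5N^2/4}\le1$.

This proves (18). It follows that $\|v_0-c_0u\|_{6/5}\to0$.

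*Comparison.* By Lemma 4.1 and Hölder's inequality, the $L^1(dX\,dY)$ distance between the rescaled Wilson weight and $c_0[u](P)$ is at most
$$\|v_0-c_0u\|_{6/5}\|r_0\|_6+\sum_{s\ne0}\|v_s\|_{6/5}\|r_s\|_6=o(1/L).$$
In view of (17), the distance between the normalized measures tends to zero. □

### 4.3 Continuity and symmetries

The gauge (4) singles out one direction, but the observables do not.

**Corollary 4.3.** *The joint law of finitely many Wilson lines is continuous in θ and the paths, also at rational θ. The joint law of the Wilson loops $\tau(W_\gamma)$ of closed polygons is invariant under $SL_2(\mathbb Z)$.*

*Proof.* Let $\theta^{(j)}\to\theta$, with convergent paths. For each $j$, choose a lattice model whose parameter, paths and joint law are within $1/j$ of those at $\theta^{(j)}$. Do this with $L\to\infty$ and bounded lengths. Theorem 1.5 applies to the resulting sequence and gives continuity.

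The substitutions $(X,Y)\mapsto(X,YX)$ and $(X,Y)\mapsto(Y,X^{-1})$ preserve Haar measure and the conjugacy class of $P$. For a closed word they also preserve the scalar $w(\Gamma_1,\Gamma_2)$, which depends only on the enclosed area.

Approximate the sides of a polygon by monotone staircases. The substitutions turn this into an approximation of the sheared or rotated polygon. These two maps generate $SL_2(\mathbb Z)$, and Theorem 1.5 gives the invariance. □

## Conclusion

Yang–Mills theory on the noncommutative two-torus exists as a probability measure at every coupling. It does not depend on the rational approximation of θ, or on which of the two lattice actions is used. It requires no counterterm and no Diophantine condition. The constraint (2) produces the entire sum over classical solutions in the partition function.

Our proof is confined to two dimensions and finite volume. The limit studied numerically in [7] sends θ to zero with $g^2\theta$ fixed, and our estimates are not uniform in that regime. In higher dimensions the curvature components are tied together by the Bianchi identity, and the exact representation of Section 3.1 has no evident analogue.

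## Appendix. Classical results

The affine Weyl group is generated by the permutations and by the translations $2\pi\nu$ with $\nu\in\mathbb Z^N$, $\sum\nu_i=0$. Weyl's formula says that the class of a Haar matrix in $SU(N)$ has density $c_N\Delta^2$ on $\mathcal C_0$.

**(A1) Polar decomposition** [15]. Consider Brownian motion on $SU(N)$, at variance $v$ per unit time, started from $e^{-iy}$ with $y\in\mathcal C_0$. It can be realized as $V(s)e^{-iy(s)}V(s)^{-1}$, as follows.

The law of $y(\cdot)$ up to time $s$ is Wiener measure killed outside $\mathcal C_0$, weighted by $e^{vs\rho^2/2}\Delta(y(s))/\Delta(y)$. Given $y(\cdot)$, we have $dV=V\circ dM$ and $V(0)=1$. The matrix $M$ is anti-Hermitian with zero diagonal. Its upper entries are independent circular complex Gaussian martingales with
$$\mathbb E|dM_{ii'}|^2=\frac{v\,ds}{4\sin^2\frac12(y_i-y_{i'})}.$$
The heat kernel killed outside $\mathcal C_0$, or outside $\mathcal C$, is the alternating sum of free kernels over the affine Weyl group.

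**(A2) Wrapping** [16]. Let η be a conjugation invariant measure with Schwartz density on traceless Hermitian matrices, and φ the density of its diagonal. Let $f$ be the density of the image of $J\eta$ under $H\mapsto e^{-iH}$. Then
$$c_N\Delta(y)\Delta(z)\int f(e^{-iy}Ve^{iz}V^{-1})\,dV=\sum_w\mathrm{sgn}(w)\,\varphi(y-wz).$$
Indeed, the characters multiplied by Δ are eigenfunctions of both kernels, and Kirillov's formula identifies the eigenvalues. For $\eta=\mathbb G$, the function $f$ is $e^{-\varepsilon\rho^2/2}$ times the heat kernel.

**(A3) Fusion rules** [17, 18]. Let $m_\lambda$ be the weight multiplicities of the irreducible representation $V_\lambda$, and ϱ the Weyl vector. For dominant weights $\lambda,\mu,\nu$ of level at most $\ell$,
$$0\le\sum_w\mathrm{sgn}(w)\,m_\lambda\big(\nu+\varrho-w(\mu+\varrho)\big)\le m_\lambda(\nu-\mu).$$
Here the translations in the affine Weyl group are by $\ell+N$ times the root lattice. By the Kac–Walton formula the sum is a fusion coefficient. It is at most the corresponding tensor product multiplicity, which is at most the weight multiplicity.

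When the rescaled λ tends to a regular $h$, the rescaled distribution $m_\lambda/\dim V_\lambda$ converges weakly to $\varphi_h$. This density is continuous for $N\ge3$.

**(A4) Log-concavity** [19, 20, 21]. The density $\varphi_h$ is a linear image of the uniform measure on the Gelfand–Tsetlin polytope. It and its marginals are therefore log-concave. A log-concave density on $\mathbb R^d$ with covariance $v$ times the identity is at most $(Cd/v)^{d/2}$.

Gaussian measures are log-concave. Consequently, one with full support gives no mass to the boundary of a convex set with nonempty interior.

**(A5) Gaussian matrices** [22]. Under $\mathbb G$, put $H'=H/\sqrt{N\varepsilon}$. Then $\mathrm{tr}\,H'^2\to1$ and $\mathrm{tr}\,H'^4\to2$ in probability. For each $C$, the expectation of $\exp(C\|H'\|^2)$ is bounded for large $N$, by Gaussian concentration.
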